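\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cal}{\mathcal}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Two discrete subgroups and one more]{Expansions of the ordered additive group of real numbers by two discrete subgroups and one more subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a quadratic irrational and $G$ a Borel subgroup of $\R^n$. The theory of $(\R,<,+,\Z,\Z a,G)$ is decidable if and only if $G$ is the sum of a subspace defined over $\Q(a)$ and a finitely generated subgroup of $\Q(a)^n$. If $a$ is irrational and not quadratic, no proper expansion of $(\R,<,+,\Z,\Z a)$ by a Borel subgroup has a decidable theory. For arbitrary subgroups the first statement can fail: under the continuum hypothesis the theory remains decidable for a certain uncountable proper subgroup of $\R$.
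\end{abstract}
\maketitle

\section{Introduction}

Let $a\in\R$ be irrational and let $\lambda_a$ be the map $x\mapsto ax$. Set $\Cal R_a:=(\R,<,+,\Z,\Z a)$ and $\Cal S_a:=(\R,<,+,\Z,\lambda_a)$. For quadratic $a$, Hieronymi proved that the theory of $\Cal R_a$ is decidable \cite[Theorem A]{H1}, and later that the same is true of $\Cal S_a$ \cite{H2}. On the other hand, by Hieronymi and Tychonievich \cite{HT}, the theory of $\Cal S_a$ is undecidable for non-quadratic $a$, and so is the theory of $(\Cal R_a,\Z b)$ whenever $1,a,b$ are linearly independent over $\Q$. All these structures are obtained by naming closed subgroups of $\R$ or $\R^2$. Dense subgroups are often harmless: for example, $(\R,<,+,\Q,\lambda_a)$ has a decidable theory for quadratic $a$, by Block Gorman, Hieronymi and Kaplan \cite{BHK}. It is thus natural to ask for which subgroups $G$, closed or not, the decidability of $\Cal R_a$ extends to $(\Cal R_a,G)$. Our main result answers this for all analytic subgroups, and so for all Borel and all countable ones.

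\begin{thmA}
Let $a$ be a quadratic irrational and let $G$ be an analytic subgroup of $\R^n$. The following are equivalent:
\begin{itemize}
\item[(i)] the theory of $(\Cal R_a,G)$ is decidable,
\item[(ii)] $G=V+\Gamma$, where $V$ is a real subspace spanned by vectors in $\Q(a)^n$ and $\Gamma$ is a finitely generated subgroup of $\Q(a)^n$,
\item[(iii)] $G$ is definable in $\Cal S_a$.
\end{itemize}
\end{thmA}

The case $G=\{0\}$ is the main theorem of \cite{H1}. That (iii) implies (i) is due to \cite{H2}; the new part is that (i) implies (ii). Since finitely many subgroups can be replaced by their product, $\Cal S_a$ is the largest expansion of $\Cal R_a$ by analytic subgroups that has a decidable theory. In particular, adding $\Q$, $\Z[\frac12]$ or any uncountable proper Borel subgroup of $\R$ destroys decidability.

Hieronymi, Ma, Oei, Schaeffer, Schulz and Shallit \cite{Sturm} proved that the structures $\Cal R_a$ are uniformly $\omega$-automatic. This gives decidability for some non-quadratic $a$ as well. For such numbers nothing at all can be added.

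\begin{thmB}
Let $a$ be irrational and not quadratic, and let $G$ be an analytic subgroup of $\R^n$. Then the theory of $(\Cal R_a,G)$ is decidable if and only if the theory of $\Cal R_a$ is decidable and $G$ is definable in $\Cal R_a$.
\end{thmB}

One would like to have Theorem A for all subgroups. This is not provable in ZFC, because the decidability results of \cite{H1,H2} admit a proper extension whenever there is a Q-point. A \textbf{Q-point} is a non-principal ultrafilter $U$ on $\N$ such that for every partition of $\N$ into finite sets, some member of $U$ meets each piece at most once. Q-points exist under the continuum hypothesis and under Martin's axiom \cite{Booth}.

\begin{thmC}
Let $a$ be a quadratic irrational and suppose that there is a Q-point. Then there is an uncountable proper subgroup $G$ of $\R$, not definable in $\Cal S_a$, such that the theory of $(\Cal S_a,G)$ is decidable.
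\end{thmC}

The group in Theorem C is given by a limit condition along the ultrafilter; see Definition \ref{def:GU}. Theorems A and B are deduced from the following result, in which $a$ is any irrational number.

\begin{thmD}
Let $\Cal M$ be an expansion of $\Cal R_a$ with a decidable theory. Then every analytic subgroup of $\R^n$ definable in $\Cal M$ is the sum of a real subspace and a finitely generated subgroup of $(\Q+\Q a)^n$.
\end{thmD}

Let $\Cal B:=(\N,\Cal P(\N),s_{\N},\in)$ be B\"uchi's structure \cite{Buchi}, which $\Cal R_a$ interprets by \cite[Theorem D]{H1}. To prove Theorem D we record which sequences of small periodic open sets are met infinitely often by an element of $G$. For an analytic set $G$ there is a dichotomy. Either this information adds a boundedness predicate to $\Cal B$, and the theory is undecidable, or $G$ is closely approximated by countably many closed sets. When $G$ is a group, these closed sets yield a closed local subgroup of $\R^n$, and $V$ is its tangent space.

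Boundedness predicates on $\Cal B$ have been studied in automata theory. Our use of them builds on the asymptotic logic of Blumensath, Carton and Colcombet \cite{BCC} and on the undecidability proof for MSO+U by Boja\'nczyk, Parys and Toru\'nczyk \cite{BPT}. The earlier results closest to Theorem A are the undecidability of $\Cal B$ with a predicate for the ultimately periodic sets \cite{BDGPS}, which is the counterpart of the case $G=\Q(a)$, and with a predicate for any non-regular language that has a neutral letter \cite{BKSZ}. The digit expansions of the elements of a subgroup need not form a language with a neutral letter, so the latter result does not apply here. The dichotomy mentioned above is in the spirit of Todorcevic's work on analytic gaps \cite{Tod}.

\subsection*{Notation} We set $\N:=\{0,1,2,\dots\}$. \textbf{Definable} means definable without parameters unless we say otherwise. We write $|x|$ for the maximum norm on $\R^n$ and $\|x\|$ for the distance from $x\in\R$ to $\Z$. A nonempty set is \textbf{analytic} if it is a continuous image of $\N^\N$. A subset of $\R^n$ is \textbf{periodic} if it is invariant under translation by $\Z^n$.

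\section{Diophantine approximation and coding}

Replacing $a$ by a non-zero rational multiple changes neither the definable sets of $\Cal R_a$ nor the statements of Theorems A, B and D. So until the end of Section 5 we assume that $1.5<a<2$. Set
\[
\Lambda:=\Z+\Z a,\qquad \Lambda_k:=\{m+la \ :\ m,l\in\Z,\ |l|\le k\}.
\]
The group $\Lambda$ is dense in $\R$. Each $\Lambda_k$ is symmetric, periodic and finite modulo $\Z$, and $\Lambda_k+\Lambda_l=\Lambda_{k+l}$. Hence $P+\Lambda_k^n$ is closed whenever $P\subseteq\R^n$ is compact, or closed and periodic. The map $m+la\mapsto la$ on $\Lambda$ and the set $\{(x,ka): x\in\Lambda_k\}$ are definable in $\Cal R_a$.

\begin{fact}[{\cite[Section 4]{H1}}]\label{fact:W}
The structure $\Cal R_a$ defines an infinite set $W\subseteq\N a$ and a set $E\subseteq W\times\R$ such that every subset of $W$ is of the form $\{w:(w,y)\in E\}$ for some $y\in\R$.
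\end{fact}

\begin{lem}\label{lem:code}
Let $S_0,S_1,\ldots$ be subsets of $\Lambda^d$, each of which has $0$ in its closure. Then there are $u_i\in S_i$ and $w_0<w_1<\cdots$ in $W$ such that the function $w_i\mapsto u_i$ is definable with parameters in $\Cal R_a$.
\end{lem}
\begin{proof}
Let $\gamma_k>0$ be the least distance between distinct points of $\Lambda_k$. It does not increase with $k$. Choose recursively $u_i\in S_i$ and an increasing sequence $w_i=l_ia\in W$ such that
\[
\sigma_i:=u_0+\dots+u_i\in\Lambda_{l_i}^d\quad\text{and}\quad |u_{i+1}|<2^{-i-2}\gamma_{l_i}.
\]
Let $x:=\sum_i u_i$. Then $|x-\sigma_i|<\gamma_{l_i}/2$, so $\sigma_i$ is the unique point of $\Lambda_{l_i}^d$ nearest to $x$. By Fact \ref{fact:W} the set $\{w_i:i\in\N\}$ is definable with a parameter. Therefore the functions $w_i\mapsto\sigma_i$ and $w_i\mapsto u_i=\sigma_i-\sigma_{i-1}$, where $\sigma_{-1}:=0$, are definable with parameters.
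\end{proof}

When applying Lemma \ref{lem:code} we identify $i$ with $w_i$ and use $E$ to quantify over sets of indices. This interprets $\Cal B$ with parameters in such a way that the sequence $(u_i)$ is available.

\section{Defining reduced powers from bounded sets}

Fix a function $f:\N\to\N$ that takes every value infinitely often. Let $\Cal I$ be the collection of subsets of $\N$ on which $f$ is bounded.

\begin{prop}\label{prop:undec}
A structure that interprets $(\Cal B,\Cal I)$ with parameters has an undecidable theory.
\end{prop}

The relation $\sim$ in the next proof is the asymptotic equivalence of \cite{BCC,BPT}, and the idea of indexing by $\N^N$ is taken from \cite[Section 2]{BPT}.

\begin{lem}\label{lem:power}
Given a finite language $\Cal L$ of binary relation symbols, one can compute formulas of $(\Cal B,\Cal I)$ with the following property. For every finite $\Cal L$-structure $\Cal A$ there are parameters for which these formulas interpret a reduced power of $\Cal A$ modulo a proper ideal.
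\end{lem}
\begin{proof}
Let $\{1,\dots,N\}$ be the universe of $\Cal A$ and let $T:=\N^N$. For each $t\in T$ we choose a finite set $B_t\subseteq\N$, called a block, whose elements are labelled by elements of $\Cal A$. The first $N$ elements of a block have labels $1,\dots,N$. They are followed, for each $R\in\Cal L$ and each $(u,v)\in R^{\Cal A}$, by a pair of consecutive elements of the block with labels $u$ and $v$. As $f$ takes every value infinitely often, we can arrange that different blocks lie in disjoint intervals, and that
\[
f(x)=t_u\quad\text{whenever $x\in B_t$ has label $u$.}
\]
The parameters are the union $B$ of all blocks, the set of least elements of blocks, the set $B_0$ consisting of the first $N$ elements of each block, and for each $R$ the set $B_R$ of first members of the pairs for $R$. We identify $t\in T$ with $\min B_t$, so that we can quantify over subsets of $T$.

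A \textbf{selector} is a set $s\subseteq B$ that meets each block $B_t$ in exactly one point $s(t)$. Let $\bar s(t)$ be the label of $s(t)$. For $I\subseteq T$ we write $s\sim_I s'$ if
\[
s(J)\in\Cal I\iff s'(J)\in\Cal I\qquad\text{for all }J\subseteq I.
\]
This depends only on the restrictions of $\bar s$ and $\bar s'$ to $I$, and it holds when these restrictions are equal. Let $\Cal D$ be the collection of all $I\subseteq T$ for which there are selectors $s,s'\subseteq B_0$ with $s\sim_I s'$ and $s(t)\ne s'(t)$ for every $t\in I$. Clearly $\Cal D$ is closed under subsets. By gluing selectors it is closed under disjoint unions of two sets. So $\Cal D$ is an ideal.

We claim that $T\notin\Cal D$. Let $s,s'\subseteq B_0$ be selectors that differ in every block. Let $\Cal V$ be a non-principal ultrafilter on $\N$. There is a set $I$ in the $N$-fold Fubini product of $\Cal V$ on which $\bar s$ and $\bar s'$ are constant, say with values $u<v$. Such a set contains a subset $J$ on which $t_1,\dots,t_{v-1}$ are constant and $t_v$ is unbounded. Then $s(J)\in\Cal I$ and $s'(J)\notin\Cal I$. This proves the claim.

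Write $s\approx s'$ if $s\sim_{T\setminus D}s'$ for some $D\in\Cal D$. Then
\[
s\approx s'\iff\{t:\bar s(t)\neq\bar s'(t)\}\in\Cal D.
\]
The implication from right to left is immediate. Conversely, suppose that $s\sim_{T\setminus D}s'$ with $D\in\Cal D$. The selectors in $B_0$ with the same labels as $s$ and $s'$ show that $\{t\notin D:\bar s(t)\ne\bar s'(t)\}$ is in $\Cal D$, as required.

Thus the selectors modulo $\approx$ form the universe of the reduced power $\Cal A^T/\Cal D$. The classes of $s$ and $s'$ are related by $R$ if and only if there is a selector $r\subseteq B_R$ with $r\approx s$ and $r^+\approx s'$, where $r^+(t)$ is the successor of $r(t)$ in $B$. The formulas defining selectors, $\sim$, $\Cal D$, $\approx$ and these relations do not mention the labels and do not depend on $\Cal A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:undec}]
Let $M$ be a deterministic two-counter machine, started with empty counters, with initial state $q_0$ and two halting states, \emph{accept} and \emph{reject}. Since such machines simulate Turing machines \cite{Minsky}, the machines that accept are recursively inseparable from those that reject.

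Consider the language with a constant $0$, a unary function $s$ and a binary relation $R_q$ for each state $q$. Let $\varphi_M$ be the universal closure of the conjunction of $R_{q_0}(0,0)$, $\neg R_{\mathrm{reject}}(x,y)$ and the following clauses. An instruction incrementing the first counter gives the clause $R_q(x,y)\to R_{q'}(sx,y)$. An instruction that tests the first counter, and decrements it if it is positive, gives the clauses
\[
R_q(0,y)\to R_{q'}(0,y),\qquad R_q(sx,y)\to R_{q''}(x,y).
\]
The second counter is treated in the same way. If $M$ rejects, $\varphi_M$ has no model. If $M$ accepts, let $N$ exceed all counter values in its run. We get a model on $\{0,\dots,N\}$ by setting $sx:=\min(x+1,N)$ and letting the $R_q$ list the configurations of the run. As $\varphi_M$ is a Horn sentence, it holds in every proper reduced power of this model \cite[Proposition 6.2.2]{CK}.

Represent $s$ by its graph and $0$ by the relation $\{(0,0)\}$. Compose the formulas of Lemma \ref{lem:power} with the given interpretation of $(\Cal B,\Cal I)$. Let $\varphi_M^*$ be the sentence saying that for some values of all the parameters, the resulting formulas interpret a model of $\varphi_M$. Then $\varphi_M^*$ is computable from $M$, true if $M$ accepts, and false if $M$ rejects.
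\end{proof}

\section{Defining bounded sets from an analytic set}

Fix $n\geq1$. For $j\ge1$ choose $t_j=m_j+k_ja\in\Lambda$ such that
\[
0<k_1<k_2<\cdots,\qquad |t_j|<1/j,\qquad \Lambda_{k_j}+(-1/j,1/j)=\R.
\]
This is possible because $\Lambda$ is dense and $\|ka\|<1/j$ for infinitely many $k$. Set $L_j:=\Lambda_{2k_j}^n$.

\begin{defn}
A \textbf{cell of level $j$} is a tuple $c=(t_j,u,v)\in\Lambda^{2n+1}$, where $u,v\in\Lambda^n$ and $-1/j<u_i<v_i<1/j$ for all $i$. We associate with it the periodic open set
\[
O(c):=\Lambda_{k_j}^n+\prod_{i=1}^n(u_i,v_i).
\]
We say that $c$ contains a point, or meets a set, if $O(c)$ does. Let $\Cal C$ be the set of all cells. A subset of $\Cal C$ is \textbf{deep} if it has members of arbitrarily large level.
\end{defn}

A single formula of $\Cal R_a$ expresses $x\in O(c)$ for all cells $c$. A cell of level $j$ has norm less than $1/j$, so every deep set has $0$ in its closure.

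\begin{lem}\label{lem:cell}
Let $x\in\R^n$, $j\geq1$ and $\varepsilon>0$. There is a cell $c$ of level $j$ that contains $x$ and satisfies $\dist(x,y+L_j)<\varepsilon$ for all $y\in O(c)$.
\end{lem}
\begin{proof}
Pick $\lambda\in\Lambda^n_{k_j}$ with $|x-\lambda|<1/j$. Take a sufficiently small box around $x-\lambda$ with corners in $\Lambda^n$.
\end{proof}

\begin{prop}\label{prop:closed}
Let $\Cal M$ be an expansion of $\Cal R_a$ with a decidable theory, and let $G\subseteq\R^n$ be a nonempty analytic set definable in $\Cal M$. Then $G$ is covered by closed periodic sets $F_1\subseteq F_2\subseteq\cdots$ with the following property.
\begin{itemize}
\item[$(*)$] If $j_i\to\infty$, $x_i\in F_{j_i}$ and $\varepsilon_i>0$, then there is $g\in G$ such that $\dist(x_i,g+L_{j_i})<\varepsilon_i$ for infinitely many $i$.
\end{itemize}
\end{prop}
\begin{proof}
Call $X\subseteq\Cal C$ \textbf{avoided} if for no $g\in G$ the set $\{c\in X:g\in O(c)\}$ is deep. Call $X$ \textbf{visited} if no deep subset of $X$ is avoided. Each of the two classes is closed under subsets and finite unions.

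Suppose first that $\Cal C=X\cup Y$ with $X$ avoided and $Y$ visited. Let $F_j$ be the set of points contained in no cell of $X$ of level at least $j$. These sets are closed, periodic and increasing, and they cover $G$. Given data as in $(*)$, take a cell $c_i$ of level $j_i$ for $x_i$ and $\varepsilon_i$ by Lemma \ref{lem:cell}. Since $x_i\in F_{j_i}$, we have $c_i\in Y$. So the deep set $\{c_i:i\in\N\}$ is not avoided, and $(*)$ follows.

Now suppose that there is no such decomposition. We will show that $\Cal M$ interprets $(\Cal B,\Cal I)$ with parameters, contradicting Proposition \ref{prop:undec}. There is an ultrafilter $\Cal W$ on $\Cal C$ that contains no avoided set and no visited set. Call $P\subseteq\R^n$ \textbf{small} if the set of cells meeting $P$ is not in $\Cal W$.

In each of the two cases below we construct deep sets $X_0,X_1,\ldots$ of cells. Lemma \ref{lem:code} then gives cells $c_i\in X_{f(i)}$ of level at least $i$ such that the sequence $(c_i)$ is definable with parameters. Say that $I\subseteq\N$ is \textbf{hit} if some $g\in G$ lies in $O(c_i)$ for infinitely many $i\in I$. This property is definable with parameters in $\Cal M$, so it is enough to define $\Cal I$ from it.

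\medskip\noindent\emph{Case 1: $G$ is covered by countably many small sets $P_0,P_1,\ldots$.}
The set $Y_m$ of cells disjoint from $P_0\cup\dots\cup P_m$ is in $\Cal W$, and so it is not avoided. Thus there are $g_m\in G$ and a deep set $X_m\subseteq Y_m$ all of whose members contain $g_m$. If $f$ is constant on an infinite subset of $I$, then $I$ is hit. If $f$ is injective on $I$, then $I$ is not hit, since a point of $P_m$ can lie in $O(c_i)$ only when $f(i)<m$. Hence $I\in\Cal I$ if and only if every infinite subset of $I$ is hit.

\medskip\noindent\emph{Case 2: there is no such cover.}
Let $h:\N^\N\to G$ be a continuous surjection. Remove from $\N^\N$ all basic open sets whose image is covered by countably many small sets. The remainder $Z$ is closed, and it is nonempty by assumption. No nonempty relatively open subset of $Z$ has a small image, for otherwise a basic open set meeting $Z$ would have been removed.

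Let $Z_0,Z_1,\ldots$ be a basis of nonempty relatively open subsets of $Z$. The set $Y_m$ of cells meeting each of $h(Z_0),\dots,h(Z_m)$ is in $\Cal W$, and so it is not visited. Let $X_m$ be a deep avoided subset of $Y_m$. If $f$ is bounded on $I$, then $\{c_i:i\in I\}$ is avoided, and $I$ is not hit. If $f$ is unbounded on $I$, then for every $p\in\N$ the set
\[
Z\cap\bigcup_{i\in I,\ i>p}h^{-1}(O(c_i))
\]
is open and dense in $Z$. By the Baire category theorem these sets have a common point, so $I$ is hit. Hence $I\in\Cal I$ if and only if $I$ is not hit.
\end{proof}

\section{Definable analytic subgroups}

In this section $\Cal M$ is an expansion of $\Cal R_a$ with a decidable theory.

\begin{proof}[Proof of Theorem D]
Let $G$ be an analytic subgroup of $\R^n$ definable in $\Cal M$, and let $(F_j)$ be given by Proposition \ref{prop:closed}.

\medskip\noindent\emph{Step 1: there is $m$ such that $G\subseteq F_m+\Lambda^n$.}
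Otherwise, for each $i$ there are $j_i\geq i$ and $x_i\in F_{j_i}$ with $x_i\notin F_i+\Lambda^n$. Choose $\varepsilon_i>0$ not exceeding the distance from $x_i$ to the closed set $F_i+L_{j_i}$. Every $g\in G$ lies in $F_i$ for all large $i$, which contradicts $(*)$.

Set $F:=F_m$. Note that $F$ is nonempty and that $F\subseteq F_j$ for $j\ge m$.

\medskip\noindent\emph{Step 2: there is $k$ such that $F-F\subseteq F+\Lambda_k^n$.}
Otherwise, for each $j\geq m$ there are $x_j,y_j\in F$ and $\varepsilon_j>0$ with
\[
\dist(x_j-y_j,\ F+\Lambda^n_{5k_j})\geq2\varepsilon_j.
\]
Apply $(*)$ to the $x_j$, and then to the $y_j$ along the infinite set of indices obtained. This gives $g,g'\in G$ such that
\[
\dist(x_j-y_j,\ g-g'+\Lambda^n_{4k_j})<2\varepsilon_j
\]
for infinitely many $j$. But $g-g'\in G$, so $g-g'\in F+\Lambda^n_{k_j}$ for all large $j$ by Step 1. This is a contradiction.

It follows that $H:=F+\Lambda^n$ is a group containing $G$.

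\medskip\noindent\emph{Step 3: there are a subspace $V\subseteq H$ and $N\geq1$ with $H\subseteq V+\frac1N\Lambda^n$.}
The set $A:=F-F$ is symmetric and contains $0$. It is closed, because $F$ is compact modulo $\Z^n$. By Step 2,
\[
A+A=A-A\subseteq F+\Lambda^n_{3k}.
\]
The right-hand side is a union of finitely many closed sets $F+\lambda$. Those that contain $0$ are subsets of $A$, and the others miss a neighborhood of $0$. So there is $\eta>0$ such that
\begin{equation}\label{eq:local}
x,y\in A\ \text{ and }\ |x+y|<\eta\quad\Longrightarrow\quad x+y\in A.
\end{equation}
We continue as in the proof of Cartan's closed subgroup theorem. By \eqref{eq:local}, $A$ contains every integer multiple of norm less than $\eta$ of any of its elements. Let $V$ be the set of all $v$ such that $tv\in A$ whenever $|t|$ is sufficiently small. By \eqref{eq:local}, $V$ is a subspace, and every $v\in V$ with $|v|<\eta$ is in $A$. Since $A\subseteq H$, we get $V\subseteq H$.

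Suppose that there are $x_i\in A\setminus V$ with $x_i\to0$. Subtracting their orthogonal projections onto $V$, we obtain non-zero $y_i\in A\cap V^\perp$ with $y_i\to0$. We may assume that $y_i/|y_i|$ converges to some $v\in V^\perp$. For $|t|<\eta$, suitable integer multiples of the $y_i$ converge to $tv$, so $tv\in A$. Thus $v\in V$, which is absurd.

Therefore any two sufficiently close points of $F$ are congruent modulo $V$. By compactness $F$ is covered by finitely many cosets of $V+\Z^n$. So $V+\Lambda^n$ has finite index $N$ in $H$, and $NH\subseteq V+\Lambda^n$.

\medskip\noindent\emph{Step 4: $V\subseteq G$.}
Suppose not. Then $G\cap V$ is a proper subgroup of $V$ with the Baire property, so it is meager in $V$ by Pettis' theorem \cite[9.9 and 21.6]{Kechris}. By Step 3, $G$ is a union of countably many translates of $G\cap V$. Hence $G$ is covered by compact sets $P_1\subseteq P_2\subseteq\cdots$, each of which is nowhere dense in every coset of $V$.

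Since $V\subseteq F+\Lambda^n$, the Baire category theorem shows that $F$ contains a nonempty relatively open subset of a coset of $V$. The set $P_j+L_j$ is closed in $\R^n$ and meager in this coset. So for each $j\geq m$ there is $x_j\in F$ at a positive distance $\varepsilon_j$ from $P_j+L_j$. Every $g\in G$ lies in $P_j$ for all large $j$, which contradicts $(*)$.

\medskip
By Steps 3 and 4, $G=V+(G\cap\frac1N\Lambda^n)$. The second summand is finitely generated, because $\frac1N\Lambda^n$ is.
\end{proof}

\begin{lem}\label{lem:V}
Let $G=V+\Gamma$ be definable in $\Cal M$, where $V$ is a subspace of $\R^n$ and $\Gamma$ is a finitely generated subgroup of $(\Q+\Q a)^n$. Then $V$ is spanned by vectors in $\Q(a)^n$. If $a$ is not quadratic, $V$ is spanned by vectors in $\Q^n$.
\end{lem}
\begin{proof}
Take $N\geq1$ with $N\Gamma\subseteq\Lambda^n$. Then $V+\Lambda^n=NG+\Lambda^n$ is definable. After permuting coordinates, $V=\{(x,Bx):x\in\R^d\}$ for a real matrix $B$. The group
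\[
\{y\in\R^{n-d}:(0,y)\in V+\Lambda^n\}=B\Lambda^d+\Lambda^{n-d}
\]
is countable and definable. By Theorem D it is contained in $(\Q+\Q a)^{n-d}$. So every entry $b$ of $B$ satisfies $b,ba\in\Q+\Q a$. If such a $b$ is irrational, then $a^2\in\Q+\Q a$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem D and Lemma \ref{lem:V} show that (i) implies (ii). The structure $\Cal S_a$ defines multiplication by each element of $\Q(a)$. So it defines $\R v$ and $\Z v$ for every $v\in\Q(a)^n$, and (ii) implies (iii). Finally, (iii) implies (i) because the theory of $\Cal S_a$ is decidable \cite[Theorem A]{H2}.
\end{proof}

For Theorem B we need one more lemma. It is a variant of the results of \cite{HT}, and has a short proof in our setting.

\begin{lem}\label{lem:link}
If $a$ is not quadratic, then $\Cal M$ does not define $\{(l,la):l\in\Z\}$.
\end{lem}
\begin{proof}
Suppose it does. Then $\Cal M$ defines the map $\nu:\Lambda\to[0,a)$ that sends $m+la$ to the remainder of $l$ modulo $\Z a$. Since $1,a,1/a$ are linearly independent over $\Q$, the points $(la,l/a)$ with $l\in\Z$ are dense in $(\R/\Z)^2$ by Kronecker's theorem. So each of the sets
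\[
S_i:=\{u\in\Lambda: 2^{-f(i)-1}<\nu(u)<2^{-f(i)}\}
\]
has $0$ in its closure. Let $u_i\in S_i$ be given by Lemma \ref{lem:code}. Then $I\in\Cal I$ if and only if $\{\nu(u_i):i\in I\}$ is bounded away from $0$. This contradicts Proposition \ref{prop:undec}.
\end{proof}

\begin{proof}[Proof of Theorem B]
We only have to show that $G$ is definable in $\Cal R_a$ if $\Cal M:=(\Cal R_a,G)$ has a decidable theory. By Theorem D and Lemma \ref{lem:V}, $G=V+\Gamma$ with $V$ a rational subspace. Applying a suitable rational linear map with kernel $V$, we may assume that $G\subseteq\Lambda^n$.

Let $u+av\in G$, where $u,v\in\Z^n$. Suppose that no multiple $lu$ with $l\in\Z\setminus\{0\}$ lies in $G$. Then for $l,l'\in\Z$ we have $lu+(l'a)v\in G$ if and only if $l=l'$. This contradicts Lemma \ref{lem:link}. Hence $(G\cap\Z^n)+(G\cap a\Z^n)$ has finite index in the finitely generated group $G$. All subgroups of $\Z^n$, all subgroups of $a\Z^n$ and all points of $\Lambda^n$ are definable in $\Cal R_a$. So $G$ is definable in $\Cal R_a$.
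\end{proof}

\section{A decidable expansion by a non-analytic subgroup}

Let $a$ be a quadratic irrational, and let $U$ be a Q-point. The image of $U$ under $k\mapsto k!$ is again a Q-point. So we may assume that $m\N\in U$ for every $m\geq1$. Choose $b\in\Q(a)$ irrational with $b^2\in\Q$ and $1.5<b<2$. In this section $\Lambda$ and $\Lambda_k$ are formed with $b$ in place of $a$.

Let $p_k/q_k$ be the convergents of $b$ and set $\beta_k:=q_kb-p_k$. We recall from \cite{RS} that $q_kp_{k+1}-q_{k+1}p_k=\pm1$, that $|\beta_k|$ is decreasing, and that for $k\geq1$
\[
|\beta_k|=\|q_kb\|<1/q_{k+1},\qquad q_{k+2}\geq2q_k,\qquad |\beta_k|>2|\beta_{k+2}|.
\]
Since the partial quotients of $b$ are bounded, there is $C>1$ such that $q_{k+1}\le Cq_k$ and $|\beta_k|\le C|\beta_{k+1}|$ for all $k$.

\begin{fact}\label{fact:pres}
The structure $\Cal R_b$ defines $\lambda_b$ \cite[Theorem D]{H2}, and hence $\lambda_a$. By \cite[Section 3]{H1}, $\Cal B$ defines an isomorphic copy of $\Cal R_b$ by means of Ostrowski representations, as well as the map that sends the Ostrowski representation of $l\in\N$ to the code of $lb$. In particular, the map sending $k\geq1$ to the code of $q_kb$ is definable in $\Cal B$.
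\end{fact}

\begin{defn}\label{def:GU}
We set
\begin{align*}
G_U&:=\Big\{x\in\R\ :\ \lim_{k\to U}\|q_kx\|=\lim_{k\to U}\|q_{k+1}x\|=0\Big\},\\
\Cal F&:=\big\{Y\subseteq\N\ :\ \{k:k+j\in Y\}\in U\text{ for every }j\in\Z\big\}.
\end{align*}
\end{defn}

Clearly $G_U$ is a subgroup of $\R$ containing $\Lambda$. With ordinary limits one would obtain just $\Lambda$, by a theorem of Larcher \cite{Larcher}. We will define $G_U$ in $(\Cal B,\Cal F)$ and show that the theory of this structure is decidable. The Q-point property is used only through the following lemma.

\begin{lem}\label{lem:Q}
Let $A\in U$. For $k\in A$ let $l(k)\le k\le h(k)$ be natural numbers, and suppose that $l(k)\to\infty$ as $k\to\infty$. Then there is $H\subseteq A$ in $U$ such that $h(k)+1<l(k')$ for all $k<k'$ in $H$.
\end{lem}
\begin{proof}
Choose $0=n_0<n_1<\cdots$ such that $h(k)+1<l(k')$ whenever $k,k'\in A$, $k<n_i$ and $k'\geq n_{i+1}$. Take a subset of $A$ in $U$ that meets each interval $[n_i,n_{i+1})$ at most once. Its part in the intervals with $i$ even, or its part in those with $i$ odd, is in $U$.
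\end{proof}

\subsection*{Defining the subgroup} For $1\le l\le m$ set
\[
\Omega(l,m):=\Lambda_{q_l}+\big[-|\beta_m|,|\beta_m|\big].
\]
These sets shrink as the interval $[l,m]$ grows. By Fact \ref{fact:pres}, the condition $x\in\Omega(l,m)$ is definable in $\Cal B$ in terms of $l$, $m$ and the code of $x$.

\begin{lem}\label{lem:window}
A real number $x$ is in $G_U$ if and only if for every $r\in\N$ the set $\{k>r:x\in\Omega(k-r,k+r)\}$ is in $U$.
\end{lem}
\begin{proof}
Write $x=m+lb+\eta$ with $m,l\in\Z$. Then
\begin{equation}\label{eq:qx}
q_jx=(q_jm+p_jl)+(\beta_jl+q_j\eta).
\end{equation}
If $|l|\le q_{k-r}$ and $|\eta|\le|\beta_{k+r}|$, then for $j\in\{k,k+1\}$ we get
\[
\|q_jx\|\le q_{k-r}/q_{k+1}+q_{k+1}/q_{k+r+1}\le2\cdot2^{-\lfloor r/2\rfloor}.
\]
This gives one implication.

Conversely, suppose that $\|q_kx\|,\|q_{k+1}x\|\le\varepsilon$. Since $q_kp_{k+1}-q_{k+1}p_k=\pm1$, we can choose $m$ and $l$ such that $q_jm+p_jl$ is an integer nearest to $q_jx$ for both $j=k$ and $j=k+1$. By \eqref{eq:qx}, $|\beta_jl+q_j\eta|\le\varepsilon$ for these $j$. The two linear forms in $l$ and $\eta$ have determinant $\pm1$. Hence $|l|\le2\varepsilon q_{k+1}$ and $|\eta|\le2\varepsilon|\beta_k|$. If $2\varepsilon\le C^{-r-1}$ and $k>r$, this shows that $x\in\Omega(k-r,k+r)$.
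\end{proof}

\begin{lem}\label{lem:uncountable}
The group $G_U$ is uncountable and different from $\R$.
\end{lem}
\begin{proof}
As $q_k$ and $q_{k+1}$ are never both even, $\frac12\notin G_U$. Take an uncountable almost disjoint family of infinite subsets of $\{2,4,8,\dots\}$. For each $j\in\Z$, at most one member $A$ of the family satisfies $\{k:k+j\in A\}\in U$. Fix a member $A$ that satisfies this for no $j$. The numbers $x_B:=\sum_{i\in B}\beta_i$ with $B\subseteq A$ are pairwise distinct, because $|\beta_i|>2|\beta_{i+2}|$. Suppose that $k>r$ and that $A$ misses $[k-r-2,k+r+2]$. Then the terms of $x_B$ with $i<k$ add up to an element of $\Lambda_{q_{k-r}}$, and the sum of the other terms has absolute value at most $|\beta_{k+r}|$. For each $r$ the set of such $k$ is in $U$. So $x_B\in G_U$ by Lemma \ref{lem:window}.
\end{proof}

\begin{lem}\label{lem:defG}
The set of codes of elements of $G_U$ is definable in $(\Cal B,\Cal F)$.
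\end{lem}
\begin{proof}
We claim that $x\in G_U$ if and only if there is a coinfinite $Y\in\Cal F$ with $0\notin Y$ such that $x\in\Omega(l,m)$ for every maximal interval $[l,m]$ of $Y$. Given such a $Y$ and $r\in\N$, the set of $k$ with $[k-r,k+r]\subseteq Y$ is in $U$. So $x\in G_U$ by Lemma \ref{lem:window}.

Conversely, let $x\in G_U$. For $k\geq1$ let $r(k)$ be the largest $r\le k/2$ such that $x\in\Omega(k-r,k+r)$. By Lemma \ref{lem:window}, $r(k)$ is defined on a set in $U$ and $\lim_{k\to U}r(k)=\infty$. By Lemma \ref{lem:Q} there is $H\in U$ such that the intervals $[k-r(k),k+r(k)]$ with $k\in H$ are pairwise disjoint and non-adjacent. Let $Y$ be their union.
\end{proof}

\subsection*{Deciding the theory} For a word $w\in\Sigma^\N$ over a finite alphabet, define $\pi(w)\in\Sigma^\Z$ by
\[
\pi(w)(j):=\lim_{k\to U}w(k+j).
\]
The map $\pi$ ignores finite changes, and it commutes with pairing of words and with letter-to-letter maps. We code words by tuples of sets. Let $\Cal Z:=(\Z,\Cal P(\Z),<,0,\in)$. Folding $\Z$ at $0$ interprets $\Cal Z$ in $\Cal B$, so the theory of $\Cal Z$ is decidable.

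Fix a B\"uchi automaton with state set $Q$ and an input word $X$. Consider the directed graph on $\N\times Q$ with an edge from $(k,q)$ to $(k+1,q')$ whenever the automaton can pass from $q$ to $q'$ on reading $X(k)$. We view runs as paths in this graph. A \textbf{path through} a word $D\in\Cal P(Q\times Q)^\Z$ is a word $\gamma\in Q^\Z$ with $(\gamma(j),\gamma(j+1))\in D(j)$ for all $j\in\Z$. The next proof begins with a merging argument of the kind used by McNaughton \cite{McN}.

\begin{lem}\label{lem:runs}
To each accepting run $\rho$ on $X$ one can assign a word $D_\rho\in\Cal P(Q\times Q)^\N$ such that:
\begin{itemize}
\item[(i)] if $\rho$ and $\rho'$ agree at infinitely many positions, then $\pi(D_\rho)=\pi(D_{\rho'})$,
\item[(ii)] $\pi(\rho)$ is a path through $\pi(D_\rho)$,
\item[(iii)] every path through $\pi(D_\rho)$ equals $\pi(\rho')$ for some accepting run $\rho'$ on $X$.
\end{itemize}
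The map $(X,\rho)\mapsto D_\rho$ is defined in $\Cal B$ by a formula computable from the automaton.
\end{lem}
\begin{proof}
Let $R_m(k)$ be the set of states $q$ such that $(k,q)$ is reachable from $(m,\rho(m))$. For $m\le m'\le k$ we have $R_{m'}(k)\subseteq R_m(k)$, and if equality holds at $k$, it holds at all later positions. A strictly decreasing chain of nonempty subsets of $Q$ has at most $|Q|$ members. Hence there is a least $m_0$ such that for every $m\geq m_0$ we have $R_m(k)=R_{m_0}(k)$ for all large $k$. Let $D_\rho(k)$ be the set of pairs $(q,q')$ such that $q\in R_{m_0}(k)$, there is an edge from $(k,q)$ to $(k+1,q')$, and some vertex of $\rho$ is reachable from $(k+1,q')$. This definition can be written down in $\Cal B$.

Suppose that $\rho$ and $\rho'$ agree infinitely often. Then they give the same sets $R_m(k)$ for infinitely many $m$, and a vertex reaches $\rho$ if and only if it reaches $\rho'$. So $D_\rho(k)=D_{\rho'}(k)$ for all large $k$, which proves (i). Statement (ii) holds because $(\rho(k),\rho(k+1))\in D_\rho(k)$ for $k\geq m_0$.

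For (iii), let $\gamma$ be a path through $\pi(D_\rho)$. Let $r(k)$ be the largest $r\le k/2$ such that
\[
(\gamma(j),\gamma(j+1))\in D_\rho(k+j)\qquad\text{for all }|j|\le r.
\]
This is defined on a set $A\in U$, and $\lim_{k\to U}r(k)=\infty$. For $k\in A$ the vertices $(k+j,\gamma(j))$ with $|j|\le r(k)$ form a path. Its first vertex is reachable from $(m_0,\rho(m_0))$, and its last vertex reaches $\rho$. Let $l(k)$ be the largest $m$ such that its first vertex is reachable from $(m,\rho(m))$. That vertex lies at a position at least $k/2$, so $l(k)\to\infty$ by the choice of $m_0$. Extend the path to one that starts at $(l(k),\rho(l(k)))$ and ends at a vertex $(h(k),\rho(h(k)))$ with $\rho(h(k))$ accepting.

By Lemma \ref{lem:Q} there is $H\subseteq A$ in $U$ for which the intervals $[l(k),h(k)]$ with $k\in H$ are pairwise disjoint. Replace $\rho$ on each of them by the extended path. The result is an accepting run $\rho'$ with $\rho'(k+j)=\gamma(j)$ whenever $k\in H$ and $|j|\le r(k)$. Thus $\pi(\rho')=\gamma$.
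\end{proof}

\begin{thm}\label{thm:BF}
The theory of $(\Cal B,\Cal F)$ is decidable.
\end{thm}
\begin{proof}
Replacing numbers by singletons, we may assume that all variables range over sets. For each formula $\varphi(X)$ we compute a formula $\theta(X,w)$ of $\Cal B$ and a formula $\psi$ of $\Cal Z$ with the following property: for every $X$ there is a word $w$ with $\theta(X,w)$, and for every such $w$,
\[
(\Cal B,\Cal F)\models\varphi(X)\iff\Cal Z\models\psi(\pi(w)).
\]
For a formula of $\Cal B$, let $w$ be the constant word recording its truth value. For the formula $Y\in\Cal F$, let $w$ be the characteristic word of $Y$, and let $\psi$ say that all letters are $1$. For negations we negate $\psi$, and for conjunctions we pair the words.

Suppose that $\theta$ and $\psi$ work for $\varphi(X,Y)$. By B\"uchi's theorem \cite{Buchi} we can compute an automaton for $\exists Y\,\theta(X,Y,w)$. Modify it so that it reads only $X$, guesses $w$, and stores $w(k)$ in its $k$-th state. Then every $X$ has an accepting run. Moreover, we obtain a formula $\psi_1$ of $\Cal Z$ such that $\exists Y\,\varphi(X,Y)$ holds if and only if $\psi_1(\pi(\rho))$ holds for some accepting run $\rho$ on $X$.

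Let $N$ be the number of states. Among any $N+1$ runs, two agree infinitely often. So there are accepting runs $\rho_1,\dots,\rho_N$ on $X$, not necessarily distinct, such that every accepting run on $X$ agrees infinitely often with one of them. Let $\theta'(X,w')$ say that $w'=(D_{\rho_1},\dots,D_{\rho_N})$ for some such runs. Let $\psi'$ say that there is a path through one of the $N$ components that satisfies $\psi_1$. By Lemma \ref{lem:runs}, $\theta'$ and $\psi'$ work for $\exists Y\,\varphi(X,Y)$.

Finally let $\varphi$ be a sentence. Since $\theta(w)$ is satisfiable, we can compute an ultimately periodic word $w$ that satisfies it. Let $m$ be a period. As $m\N\in U$, the word $\pi(w)$ is the $m$-periodic word on $\Z$ that agrees with $w$ at all large positions. It is effectively definable in $\Cal Z$, so we can decide whether $\psi(\pi(w))$ holds.
\end{proof}

\begin{proof}[Proof of Theorem C]
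By Fact \ref{fact:pres} and Lemma \ref{lem:defG}, $(\Cal B,\Cal F)$ defines an isomorphic copy of $(\Cal S_a,G_U)$. Its theory is decidable by Theorem \ref{thm:BF}. By Lemma \ref{lem:uncountable}, $G_U$ is an uncountable proper subgroup of $\R$, so by Theorem A it is not analytic. Every set definable in $\Cal S_a$ is analytic, since it is the image of a set accepted by a B\"uchi automaton under the Borel map that decodes Ostrowski representations. Hence $G_U$ is not definable in $\Cal S_a$.
\end{proof}

\section{Optimality and open questions}

\subsection*{1} If $V=L$, there is a Q-point of class $\mathbf{\Delta}^1_2$ \cite{Schilhan}, and the corresponding group $G_U$ is $\mathbf{\Delta}^1_2$ as well. So ZFC does not prove Theorem A with ``analytic'' replaced by ``$\mathbf{\Delta}^1_2$''. We do not know what happens for coanalytic subgroups.

\subsection*{2} Theorem C is conditional, and it is consistent that there are no Q-points \cite{Miller}. We have not been able to decide whether ZFC alone yields a subgroup that satisfies (i) but not (ii) in Theorem A.

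\subsection*{3} For $G=\Q$ more than undecidability can be shown. Let $a$ be irrational, $X:=\Q\cap[0,1)$ and $\emptyset\neq R\subseteq X^n$. Enumerate $X^n$ as $y_0,y_1,\ldots$, and let $z_0,z_1,\ldots$ list each point of $R$ infinitely often. The points of $X^n$ are pairwise incongruent modulo $\Lambda^n$. So by Lemma \ref{lem:cell}, the cells that contain $z_i$ but no other point among $y_0,\dots,y_i$ form a deep set $S_i$. Take $c_i\in S_i$ by Lemma \ref{lem:code}. Then $R$ is the set of points of $X^n$ that lie in infinitely many $O(c_i)$. Thus $(\Cal R_a,\Q)$ defines every subset of $X^n$ with parameters. Taking closures, we see that it defines multiplication on $[0,1]$ with parameters.

\subsection*{4} Theorem B reduces the decidability of $(\Cal R_a,G)$ to that of $\Cal R_a$, but does not say for which $a$ the latter holds. We do not know the answer for any algebraic number of degree at least three.

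\end{document}
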